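\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\io}{\int_\Omega}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\At}{\mathcal{A}}
\newcommand{\hl}{\underline{h}}
\newcommand{\vpl}{\underline{\varphi}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of the global attractor\\
for a tumor growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
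\maketitle

\begin{abstract}
Miranville, Rocca and Schimperna showed that a Cahn--Hilliard model for
tumor growth, coupled with a reaction-diffusion equation for a nutrient,
is dissipative and has a global attractor. We give a simpler,
self-contained proof, which uses only the estimates needed for
well-posedness. The absorbing set comes from a pointwise sign in the
energy inequality. Compactness comes from the uniqueness estimate, applied
to a solution and its time translate. The argument works directly on weak
solutions, requires less growth of the potential, and bounds the attractor
in $H^2\times H^2$.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35B41; 35D30; 35K57;
35Q92; 37L30

\section{Introduction}

Diffuse interface models describe a tumor through an order parameter
$\vp$, which is close to $1$ in the tumor, close to $-1$ in the host
tissue, and varies continuously across a thin layer between the two. At an
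early stage of growth, the main mechanisms are cell adhesion, proliferation
fed by a nutrient, and apoptosis. If only these are retained in the model
of Garcke, Lam, Sitka and Styles~\cite{GLSS}, one obtains the system
\begin{align}
 &\vp_t-\Delta\mu=(P\sigma-A)h(\vp),\label{eq1}\\
 &\mu=-\Delta\vp+\psi'(\vp),\label{eq2}\\
 &\sigma_t-\Delta\sigma=-C\sigma h(\vp)+B(\sigma_s-\sigma).\label{eq3}
\end{align}
We pose it in a smooth bounded domain $\Omega\subset\RR^3$, with
homogeneous Neumann conditions for $\vp$, for the chemical potential $\mu$
and for the nutrient $\sigma$. The constants $P,A,C,B$ are the rates of
proliferation, apoptosis, consumption and supply, and $\sigma_s$ is the
nutrient level in the blood vessels. The bounded function $h$ interpolates
between the two tissues, and $\psi$ is a double-well potential such as
$\psi(r)=\frac14(r^2-1)^2$.

Let us recall some earlier work. Well-posedness for systems of this type
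is studied in \cite{GL,GLR}. Much of the long time theory concerns a
different model, whose reaction terms contain $\mu$ and make the total
energy decrease; see \cite{FGR} and, with chemotaxis, \cite{GY,Y}.
Attractors have also been constructed for singular potentials, in
\cite{Lam} for a Cahn--Hilliard equation with mass source and in \cite{SS}
for a chemotaxis model with conserved mass. For \eqref{eq1}--\eqref{eq3}
the mass is not conserved, the energy need not decrease, and the potential
does not confine $\vp$ to an interval. Nevertheless Miranville, Rocca and
Schimperna~\cite{MRS} proved that, under a compatibility condition on the
coefficients, there are a bounded absorbing set and a global attractor.

Their proof, the only one we know of, has two stages beyond
well-posedness. For dissipativity, the energy identity is added to three
other estimates, and the sum is turned into a logarithmic differential
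inequality by inverting a convex function built from $\psi$. For
compactness, a second family of estimates is derived formally:
\eqref{eq2} is differentiated in time, the equations are tested by
$\mu_t$, $\vp_t$ and $\sigma_t$, and the uniform Gronwall lemma is applied
to a new functional.

In this note we show that neither construction is needed. Let $\E$ be the
Cahn--Hilliard energy and $g$ the right-hand side of \eqref{eq1}. Using
only that $g$ is bounded, we obtain
\begin{equation}\label{idea}
 \ddt\E(\vp)+\|\vp\|_{H^2}\le c+\io\big(c|\vp|+g\psi'(\vp)\big)\dx .
\end{equation}
This gives the bounds needed for existence. After a transient, $g$ and
$\psi'(\vp)$ have opposite signs where $|\vp|$ is large, and the integrand
is bounded above. Since $\E$ is bounded on balls of $H^2$, the energy must
then decrease whenever it is large, which is dissipativity. Next, the
uniqueness estimate compares a solution with its own time translate, and
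so bounds $(\vp_t,\sigma_t)$ pointwise in time. The equations then bound
$(\vp,\sigma)$ in $H^2\times H^2$, which gives compactness.

Several ingredients are borrowed. The upper barrier for $\sigma$, the role
of the sign of $h\psi'$, the test of \eqref{eq2} by $-\Delta\vp$ and the
norm used for uniqueness all appear in \cite{MRS}. Sign conditions on a
mass source are exploited for singular potentials in \cite{GLS,EL}. The
use of time translates is classical for nonlinear contraction semigroups
\cite[Ch.~III]{Br}, and difference quotients are a familiar tool for
Cahn--Hilliard systems (see, e.g., \cite{GMT}). Our contribution is the
reduction of the whole long time analysis to \eqref{idea} and the
uniqueness estimate.

Section~\ref{sec:main} contains the assumptions and the statements.
Section~\ref{sec:proofs} contains the proofs, including that of
well-posedness, so that no result of \cite{MRS} is used. It ends with an
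explicit solution showing that the condition on the coefficients is
necessary.

\section{Main results}\label{sec:main}

As in \cite{MRS} we take $|\Omega|=1$, which affects only the values of
constants. Let $H=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and
norm $\|\cdot\|$, and let $V=H^1(\Omega)\subset H\subset V'$. We write
$\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $v_\Omega=\dual{v,1}$ for
the mean of $v\in V'$. The Neumann Laplacian $R:V\to V'$ is defined by
$\dual{Ru,v}=(\nabla u,\nabla v)$, and its domain in $H$ is
\[
 W=\{v\in V:\ Rv\in H\},\qquad \|v\|_W=\|v\|+\|Rv\|.
\]
By elliptic regularity this norm is equivalent to that of $H^2(\Omega)$.
Hence $W$ is compactly embedded in $V$ and in $C(\overline\Omega)$.

For $v\in V'$, let $Gv\in V$ be the solution of $RGv=v-v_\Omega$ with mean
$v_\Omega$. The operator $G$ is symmetric, and
$\|v\|_*^2=\dual{v,Gv}=\|\nabla Gv\|^2+v_\Omega^2$ defines an equivalent
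Hilbert norm on $V'$. For $v\in V$ we have
\begin{equation}\label{dualnorm}
 \|Rv\|_*=\|\nabla v\|,\qquad
 \|v\|^2=(\nabla v,\nabla Gv)+v_\Omega^2
 \le\|\nabla v\|\,\|v\|_*+\|v\|_*^2 .
\end{equation}

\begin{assumption}\label{ass:gen}
The constants $P,A,B,C$ are positive and $\sigma_s\in(0,1)$. The potential
$\psi\in C^{1,1}_{\rm loc}(\RR)$ is nonnegative, and
$\beta(r)=\psi'(r)+\lambda r$ is nondecreasing for some $\lambda\ge0$.
For some $c_\beta>0$ and all $r,s\in\RR$,
\begin{gather}
 |\beta(r)|\le c_\beta(1+\psi(r)),\qquad
 \liminf_{|r|\to\infty}\frac{\psi(r)}{|r|}>0,\label{psi1}\\
 |\beta(r)-\beta(s)|\le c_\beta|r-s|\big(1+|\beta(r)|+|\beta(s)|\big).
 \label{psi2}
\end{gather}
The function $h$ is Lipschitz continuous. There are $\hl\ge0$ and
$\vpl\le-1$ such that $-\hl\le h\le1$ on $\RR$, $h=-\hl$ on
$(-\infty,\vpl]$, and $h=1$ on $[1,\infty)$.
\end{assumption}

\noindent
Exponential growth of $\psi$ is allowed. Note that \eqref{psi1} implies
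\begin{equation}\label{growth}
 |r|+|\psi'(r)|\le c_\psi(1+\psi(r))\qquad\text{for all }r\in\RR.
\end{equation}
We set $b=B-C\hl$ and, if $b>0$, $\sigma_*=B\sigma_s/b$. The energy and
the phase space are
\begin{gather*}
 \E(\vp)=\frac12\|\nabla\vp\|^2+\io\psi(\vp)\dx,\\
 \X=\big\{z=(\vp,\sigma)\in V\times L^\infty(\Omega):\
 \psi(\vp)\in L^1(\Omega)\big\}.
\end{gather*}
In the spirit of \cite{RS}, we give $\X$ the metric
\[
 d(z_1,z_2)=\|\vp_1-\vp_2\|_V+\|\sigma_1-\sigma_2\|_\infty
 +\|\psi(\vp_1)-\psi(\vp_2)\|_1 .
\]
Its bounded sets are those on which the magnitude
$\|z\|_\X=\|\vp\|_V+\|\sigma\|_\infty+\|\psi(\vp)\|_1$ is bounded. By
\eqref{growth} and the Poincar\'e--Wirtinger inequality,
\begin{equation}\label{coerc}
 \|z\|_\X\le c\big(1+\E(\vp)\big)+\|\sigma\|_\infty .
\end{equation}

\begin{definition}\label{def:weak}
A weak solution with datum $z_0=(\vp_0,\sigma_0)\in\X$ is a triplet
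$(\vp,\mu,\sigma)$ such that, for all $T>0$,
\begin{align*}
 &\vp\in H^1(0,T;V')\cap C([0,T];V)\cap L^2(0,T;H^2(\Omega)),\\
 &\beta(\vp)\in L^2(0,T;H),\qquad \mu\in L^2(0,T;V),\\
 &\sigma\in H^1(0,T;V')\cap C([0,T];H)\cap L^2(0,T;V)
   \cap L^\infty((0,T)\times\Omega),
\end{align*}
the pair $z=(\vp,\sigma)$ satisfies $z(0)=z_0$, and for a.e.\ $t>0$ the
following hold in $V'$:
\begin{align}
 &\vp_t+R\mu=g:=(P\sigma-A)h(\vp),\label{w1}\\
 &\mu=R\vp+\psi'(\vp),\label{w2}\\
 &\sigma_t+R\sigma=f:=-C\sigma h(\vp)+B(\sigma_s-\sigma).\label{w3}
\end{align}
\end{definition}

\noindent
By \eqref{w2}, such a solution has $\vp\in L^2(0,T;W)$. We begin with
well-posedness.

\begin{theorem}\label{thm:wp}
Under Assumption~\ref{ass:gen}, each $z_0\in\X$ gives rise to exactly one
weak solution, and $S(t)z_0=z(t)$ defines a semigroup on $\X$. If
$\sigma_0\ge0$, then $\sigma\ge0$. If $b>0$, then
$|\sigma|\le\max\{\|\sigma_0\|_\infty,\sigma_*\}$.
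\end{theorem}

\noindent
For the long time behavior, the source must push large values of $|\vp|$
back toward zero.

\begin{assumption}\label{ass:diss}
The coefficients and the potential satisfy
\begin{gather}
 \hl>0,\qquad b>0,\qquad P\sigma_*<A,\label{compat}\\
 \lim_{|r|\to\infty}\frac{\psi'(r)}{r}=+\infty.\label{superlin}
\end{gather}
\end{assumption}

\begin{theorem}\label{thm:diss}
Under Assumptions~\ref{ass:gen} and~\ref{ass:diss}, there is $C_0>0$ with
the following property. For each $\rho>0$ there is $T_0=T_0(\rho)$ such
that
\[
 \|S(t)z_0\|_\X\le C_0\qquad
 \text{whenever }\|z_0\|_\X\le\rho\text{ and }t\ge T_0 .
\]
\end{theorem}

\begin{theorem}\label{thm:attr}
Under Assumptions~\ref{ass:gen} and~\ref{ass:diss}, the semigroup has a
global attractor $\At$. That is, $\At$ is compact in $(\X,d)$, satisfies
$S(t)\At=\At$ for all $t\ge0$, and attracts every bounded subset of $\X$
uniformly in the metric $d$. Moreover, $\At$ is bounded in
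$H^2(\Omega)\times H^2(\Omega)$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.7, 2.10 and 2.11 of \cite{MRS}
(numbered as in the arXiv version). There it is also assumed that $h$ is
monotone and $C^1$, that $0\le\sigma_0\le1$ and that $\sigma_*<1$. In place
of \eqref{superlin}, $|\beta(r)|$ is required to grow at least like $|r|^p$
with $p>2$. Thus potentials growing like $|r|^q$ with $2<q\le3$ are now
admitted as well. The bound on the attractor in \cite{MRS} is in
$H^2\times H^1$; the additional derivative of $\sigma$ is what gives us
compactness in $L^\infty(\Omega)$.
\end{remark}

\section{Proofs}\label{sec:proofs}

The letter $c$ denotes constants depending only on $\Omega$ and on the
quantities in the assumptions. Any further dependence is shown by
subscripts or announced. Besides the Gronwall and Aubin--Lions lemmas, we
use three textbook facts.

\begin{itemize}
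\item[(F1)] \emph{Linear equations} (expand in eigenfunctions of $R$, or
see \cite[Ch.~II, \S3]{Te}). Let $H_i$, $i\in\mathbb Z$, be the Hilbert
scale with norms $\|(I+R)^{i/2}v\|$, so that $H_{-1},H_0,H_1,H_2$ are
$V',H,V,W$. Let $i\in\{0,1\}$, $j\in\{1,2\}$, $v_0\in H_i$ and
$F\in L^2(0,T;H_{i-j})$. Then the solution of $v_t+R^jv=F$, $v(0)=v_0$,
lies in $L^2(0,T;H_{i+j})\cap H^1(0,T;H_{i-j})$, with norm at most $c_T$
times that of the data.

\item[(F2)] \emph{Chain rule} \cite[Lemme~3.3]{Br}. Let $J$ be proper,
convex and lower semicontinuous on a Hilbert space $Z$. If
$u\in H^1(0,T;Z)$, $\xi\in L^2(0,T;Z')$ and $\xi(t)\in\partial J(u(t))$
a.e., then $J(u)$ is absolutely continuous on $[0,T]$, with derivative
$\dual{\xi,u_t}$.

\item[(F3)] \emph{Attractors} \cite[Ch.~I, Theorem~1.1]{Te}. If a
semigroup of continuous maps of a metric space has a compact set that
absorbs all bounded sets, then it has a global attractor, contained in
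that set.
\end{itemize}

We use (F2) in the following form. If
$\vp\in H^1(0,T;V')\cap L^2(0,T;W)$ and
$\mu=R\vp+\psi'(\vp)\in L^2(0,T;V)$, then $\E(\vp)$ is absolutely
continuous, and
\begin{equation}\label{chain}
 \ddt\E(\vp)=\dual{\vp_t,\mu},\qquad \vp\in C([0,T];V).
\end{equation}
Indeed, take $Z=V'$ and $J=\E+\frac\lambda2\|\cdot\|^2$, extended by
$+\infty$ outside $V$. This functional is convex, it is lower
semicontinuous by \eqref{coerc} and Fatou's lemma, and $\mu+\lambda\vp$ is
a subgradient at $\vp$. Subtracting
$\frac\lambda2\ddt\|\vp\|^2=\lambda\dual{\vp_t,\vp}$ gives the identity.
Since $\vp\in C([0,T];H)$, both summands of $\E(\vp)$ are lower
semicontinuous in time. Their sum is continuous, so each of them is, and
$\vp\in C([0,T];V)$ follows.

\subsection{Proof of Theorem~\ref{thm:wp}: Well-posedness}

{\bf A priori estimates.}~~Let $(\vp,\mu,\sigma)$ be any weak solution.

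\begin{lemma}\label{lem:sigma}
For all $t\ge0$ and a.e.\ in $\Omega$,
\begin{equation}\label{barrier}
 -\|(\sigma_0)_-\|_\infty e^{-bt}\le\sigma(t)\le
 y(t):=\|\sigma_0\|_\infty e^{-bt}+B\sigma_s\int_0^te^{-bs}\ds .
\end{equation}
In particular, $\|\sigma(t)\|_\infty\le y(t)$.
\end{lemma}

\begin{proof}
Equation \eqref{w3} reads $\sigma_t+R\sigma+q\sigma=B\sigma_s$, where
$q=B+Ch(\vp)$ is bounded and $q\ge b$. Also $y'+by=B\sigma_s$ and $y\ge0$.
Hence both $w=\sigma-y$ and $w=-\sigma-\|(\sigma_0)_-\|_\infty e^{-bt}$
satisfy $w_t+Rw+qw\le0$ and $w(0)\le0$. Testing by $w_+$ gives
$\ddt\|w_+\|^2\le2|b|\,\|w_+\|^2$, so $w_+=0$.
\end{proof}

\noindent
This proves the assertions on $\sigma$ in Theorem~\ref{thm:wp}. The next
lemma is the precise form of \eqref{idea}.

\begin{lemma}\label{lem:energy}
There is $c_1$, depending only on $\Omega$ and $\lambda$, such that for
a.e.\ $t$
\begin{equation}\label{elliptic}
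 \|\vp\|_W\le c_1\big(\|\nabla\mu\|+\|\vp\|_1\big).
\end{equation}
If $|g|\le M$ on a time interval and $k=(M+1)c_1$, then a.e.\ on that
interval
\begin{equation}\label{key}
 \ddt\E(\vp)+\frac12\|\nabla\mu\|^2+\|\vp\|_W
 \le\frac{k^2}2+\io\big(k|\vp|+g\psi'(\vp)\big)\dx .
\end{equation}
\end{lemma}

\begin{proof}
For a.e.\ $t$ we have $\vp\in W\subset L^\infty(\Omega)$. Hence
$\beta(\vp)\in V$, and
$(\beta(\vp),R\vp)=(\nabla\beta(\vp),\nabla\vp)\ge0$ by monotonicity.
Testing \eqref{w2} by $R\vp$, which has zero mean, we get
\[
 \|R\vp\|^2\le(\mu-\mu_\Omega+\lambda\vp,R\vp),
 \qquad\text{so}\qquad
 \|\vp\|_W\le c\|\nabla\mu\|+(1+\lambda)\|\vp\|.
\]
Since $\|\vp\|^2\le\|\vp\|_\infty\|\vp\|_1\le c\|\vp\|_W\|\vp\|_1$,
Young's inequality gives \eqref{elliptic}.

Now test \eqref{w1} by $\mu$ and add $\|\vp\|_W$ to both sides. By
\eqref{chain}, \eqref{w2} and \eqref{elliptic},
\begin{align*}
 \ddt\E(\vp)+\|\nabla\mu\|^2+\|\vp\|_W
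 &=(g,R\vp)+\|\vp\|_W+(g,\psi'(\vp))\\
 &\le k\|\nabla\mu\|+k\|\vp\|_1+(g,\psi'(\vp)).
\end{align*}
It remains to use $k\|\nabla\mu\|\le\frac12k^2+\frac12\|\nabla\mu\|^2$.
\end{proof}

Let $\|z_0\|_\X\le\rho$ and $T>0$. By Lemma~\ref{lem:sigma}, the functions
$\sigma$, $f$ and $g$ are bounded by $c_{\rho,T}$ on $(0,T)\times\Omega$.
By \eqref{growth}, the right-hand side of \eqref{key} is then at most
$c_{\rho,T}(1+\E(\vp))$. Gronwall's lemma bounds $\E(\vp)$ on $[0,T]$ and
$\nabla\mu$ in $L^2(0,T;H)$. Furthermore
$|\mu_\Omega|\le\|\psi'(\vp)\|_1\le c_\psi(1+\E(\vp))$ and
$\|\vp_t\|_*\le\|\nabla\mu\|+\|g\|_*$. Using also \eqref{coerc},
\eqref{elliptic}, and (F1) for $\sigma$, we obtain
\begin{align}
 &\sup_{0\le t\le T}\|z(t)\|_\X+\|\mu\|_{L^2(0,T;V)}
  +\|\vp\|_{H^1(0,T;V')\cap L^2(0,T;W)}\notag\\
 &\qquad+\|\sigma\|_{H^1(0,T;V')\cap L^2(0,T;V)}\le c_{\rho,T}.
 \label{finite}
\end{align}
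This constant depends on $\psi$ only through $\lambda$ and $c_\psi$.

\medskip\noindent
{\bf Existence.}~~This is a routine truncation. Fix $z_0\in\X$ and $T>0$.
By \eqref{psi1} there are $\kappa>0$ and points $r_n^-<-n$, $r_n^+>n$ with
$\pm\psi'(r_n^\pm)\ge\kappa$. Let $\psi_n\in C^1(\RR)$ equal $\psi$ on
$[r_n^-,r_n^+]$ and be affine on each of the two remaining half-lines.
Then $\psi_n'$ is bounded and Lipschitz, $\psi_n'(r)+\lambda r$ is
nondecreasing, and $0\le\psi_n(r)\le\psi(r)+\frac\lambda2r^2$. Moreover,
$\psi_n$ satisfies \eqref{growth} with constant $c_\psi+1/\kappa$.

Replace $\psi$ by $\psi_n$. In the two products $\sigma h(\vp)$, replace
$\sigma$ by its truncation $\tilde\sigma$ to $[-K,K]$, where
$K=\max_{[0,T]}y$. The system becomes
\[
 \vp_t+R^2\vp=\tilde g-R\psi_n'(\vp),\qquad \sigma_t+R\sigma=\tilde f,
\]
with $\tilde f,\tilde g$ globally Lipschitz functions of $(\vp,\sigma)$.
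Since $\|Re^{-tR^2}\|_{\mathcal L(H)}\le t^{-1/2}$, Duhamel's formula
defines a contraction of $C([0,T];H\times H)$ in the norm
$\sup_te^{-\gamma t}\|z(t)\|_{H\times H}$, for $\gamma$ large. Let
$(\vp_n,\sigma_n)$ be its fixed point.

By (F1) with $i=0$, we have $\sigma_n\in H^1(0,T;V')\cap L^2(0,T;V)$ and
$\vp_n\in L^2(0,T;W)$. Hence $\psi_n'(\vp_n)\in L^2(0,T;V)$, and (F1) with
$i=1$ gives $\vp_n\in H^1(0,T;V')$ and
$\mu_n:=R\vp_n+\psi_n'(\vp_n)\in L^2(0,T;V)$. Write
$\tilde\sigma_n=\theta\sigma_n$ with $0\le\theta\le1$. The proof of
Lemma~\ref{lem:sigma} applies with $q=B+C\theta h(\vp_n)\ge b$, so
$\tilde\sigma_n=\sigma_n$. Thus $(\vp_n,\mu_n,\sigma_n)$ is a weak solution
on $[0,T]$ for the potential $\psi_n$.

Estimate \eqref{finite} holds uniformly in $n$, and it also bounds
$\psi_n'(\vp_n)=\mu_n-R\vp_n$ in $L^2(0,T;H)$. A subsequence converges
weakly in the corresponding spaces and, by the Aubin--Lions lemma,
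$(\vp_n,\sigma_n)$ converges almost everywhere. This identifies the weak
limits of the nonlinear terms. The limit satisfies
\eqref{w1}--\eqref{w3}, the initial condition and $|\sigma|\le K$, and
$\vp\in C([0,T];V)$ by \eqref{chain}.

\medskip\noindent
{\bf Uniqueness.}~~Let $\Y=V'\times H$, with
$\|z\|_\Y^2=\|\vp\|_*^2+\|\sigma\|^2$.

\begin{lemma}\label{lem:diff}
Any two weak solutions on $[0,T]$ with data of magnitude at most $\rho$
satisfy
\begin{equation}\label{lip}
 \|z_1(t)-z_2(t)\|_\Y\le c_{\rho,T}\|z_1(s)-z_2(s)\|_\Y,
 \qquad 0\le s\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Write $z=(\vp,\sigma)$, $\mu$, $f$, $g$ for the differences, and let
$m=\vp_\Omega$. Since $h$ is bounded and Lipschitz and the $\sigma_i$ are
bounded, $|f|+|g|\le c_{\rho,T}(|\vp|+|\sigma|)$. By
\eqref{psi1}--\eqref{psi2},
\[
 \beta(\vp_1)-\beta(\vp_2)=a\vp,\qquad
 0\le a\le c\big(1+\psi(\vp_1)+\psi(\vp_2)\big),
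\]
so $\|a\|_1\le c_{\rho,T}$ by \eqref{finite}. Test the differences of
\eqref{w1}, \eqref{w2} and \eqref{w3} by $G\vp$, $\vp-m$ and $\sigma$,
respectively. As $\dual{R\mu,G\vp}=(\mu,\vp-m)$, we find
\[
 \frac12\ddt\|z\|_\Y^2+\|\nabla\vp\|^2+\|\nabla\sigma\|^2
 +\io a\vp(\vp-m)\dx=\lambda\|\vp-m\|^2+(g,G\vp)+(f,\sigma).
\]
Now $\vp(\vp-m)\ge-m^2/4$ pointwise, and $|m|\le\|\vp\|$. Therefore, using
\eqref{dualnorm} in the last step,
\[
 \frac12\ddt\|z\|_\Y^2+\|\nabla\vp\|^2
 \le c_{\rho,T}\big(\|\vp\|^2+\|\sigma\|^2\big)
 \le\|\nabla\vp\|^2+c_{\rho,T}\|z\|_\Y^2 .
\]
Gronwall's lemma gives \eqref{lip}.
\end{proof}

\noindent
In particular solutions are unique, so those constructed for different $T$
fit together. They remain in $\X$ by \eqref{finite}, and the semigroup
property follows because the system is autonomous.\qed

\subsection{Proof of Theorem~\ref{thm:diss}: Dissipativity}

Let $\|z_0\|_\X\le\rho$ and $\varepsilon=\frac12(A-P\sigma_*)>0$.
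Lemma~\ref{lem:sigma} gives
$\|\sigma(t)\|_\infty\le\sigma_*+\rho e^{-bt}$. Hence there is
$t_0=t_0(\rho)$ such that, for $t\ge t_0$,
\[
 P|\sigma|\le A-\varepsilon,\qquad |g|\le M:=2A\max\{1,\hl\}.
\]
Thus \eqref{key} holds for $t\ge t_0$ with $k$ independent of $\rho$.

By \eqref{superlin} and $\hl>0$, there is $L$ such that
$\varepsilon h(r)\psi'(r)\ge k|r|$ for $|r|\ge L$. The integrand in
\eqref{key} equals
\[
 k|\vp|-(A-P\sigma)h(\vp)\psi'(\vp).
\]
It is therefore nonpositive where $|\vp|\ge L$, and at most
$kL+M\max_{[-L,L]}|\psi'|$ elsewhere. So, with $c_2>0$ independent of
$\rho$,
\begin{equation}\label{diss}
 \ddt\E(\vp)+\|\vp\|_W\le c_2\qquad\text{for a.e.\ }t\ge t_0 .
\end{equation}
The number $E_*=\sup\{\E(v):\ \|v\|_W\le c_2+1\}$ is finite, because $W$
is embedded in $V\cap L^\infty(\Omega)$. By \eqref{diss}, the absolutely
continuous function $\E(\vp)$ has derivative at most $-1$ at almost every
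time $t\ge t_0$ at which it exceeds $E_*$. Consequently
\[
 \E(\vp(t))\le\max\big\{E_*,\ \E(\vp(t_0))-(t-t_0)\big\}
 \qquad\text{for all }t\ge t_0 .
\]
By \eqref{finite}, $\E(\vp(t_0))\le c_\rho$. For $t\ge T_0:=t_0+c_\rho$ we
thus have $\E(\vp(t))\le E_*$ and $\|\sigma(t)\|_\infty\le A/P$, and
\eqref{coerc} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:attr}: Attractor}

\begin{lemma}\label{lem:smooth}
For every $t>0$, the map $S(t)$ sends bounded subsets of $\X$ to bounded
subsets of $W\times W$.
\end{lemma}

\begin{proof}
Let $\|z_0\|_\X\le\rho$ and $\eta>0$; we bound $z(2\eta)$. Here $c$ may
depend on $\rho$ and $\eta$. The function $v=t\sigma$ solves
$v_t+Rv=\sigma+tf$ with $v(0)=0$. By (F1) with $i=j=1$, it is bounded in
$H^1(0,3\eta;H)$. Together with \eqref{finite}, this gives
$\|z_t\|_{L^1(\eta,3\eta;\Y)}\le c$.

For $0<\tau<\eta$, the translate $z(\cdot+\tau)$ is a weak solution whose
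datum has magnitude at most $c$. By Lemma~\ref{lem:diff},
\[
 \|z(t+\tau)-z(t)\|_\Y\le c\|z(s+\tau)-z(s)\|_\Y,
 \qquad \eta\le s\le2\eta\le t\le3\eta .
\]
Averaging over $s\in(\eta,2\eta)$, we get
\[
 \|z(t+\tau)-z(t)\|_\Y\le c\,\tau\|z_t\|_{L^1(\eta,3\eta;\Y)}\le c\,\tau .
\]
Thus $\|\vp_t\|_*+\|\sigma_t\|\le c$ a.e.\ in $(2\eta,3\eta)$. At these
times, \eqref{w1} and \eqref{w3} give
\[
 \|\nabla\mu\|=\|g-\vp_t\|_*\le c,\qquad
 \|R\sigma\|=\|f-\sigma_t\|\le c,
\]
and \eqref{elliptic} yields $\|\vp\|_W+\|\sigma\|_W\le c$. This bound
extends to $t=2\eta$, since $z$ is continuous in $H\times H$ and closed
balls of $W$ are closed in $H$.
\end{proof}

Closed balls of $W\times W$ are compact in $(\X,d)$, because $W$ is
compactly embedded in $V$ and in $C(\overline\Omega)$. Write
$S(t)=S(1)S(t-1)$. By Theorem~\ref{thm:diss} and Lemma~\ref{lem:smooth},
one such ball absorbs all bounded sets.

Finally, $S(t)$ is continuous on $\X$ for each $t>0$. Indeed, if
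$z_n\to z_0$ in $\X$, then the sequence $S(t)z_n$ is relatively compact in
$\X$ by Lemma~\ref{lem:smooth}, and its only possible limit point is
$S(t)z_0$ by Lemma~\ref{lem:diff}. The theorem now follows from (F3).\qed

\begin{remark}
Since $\At$ is bounded and invariant, \eqref{barrier} shows that
$0\le\sigma\le\sigma_*$ on $\At$. If $\sigma_*<1$, as in \cite{MRS}, the
set $\{z\in\X:\ 0\le\sigma\le1\}$ is positively invariant and contains
$\At$. So $\At$ is also the global attractor on this smaller phase space.
\end{remark}

\subsection{Spatially homogeneous case}

Solutions that are constant in space are used in \cite[\S3.4]{MRS} to show
that dissipativity can fail without \eqref{compat}. The range
$B\sigma_s/(B+C)<A/P\le\sigma_*$ is left undecided there. Very negative
values of $\vp$ settle all cases at once. Set
\[
 y(t)=B\sigma_s\int_0^te^{-bs}\ds,\qquad
 u(t)=\hl\int_0^t\big(A-Py(s)\big)\ds .
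\]
If \eqref{compat} fails, then $u$ is bounded above on $[0,\infty)$. This
is clear if $\hl=0$. If $b\le0$, it follows from $y(t)\ge B\sigma_st$. If
$b>0$ and $A\le P\sigma_*$, it follows from
$A-Py(t)\le P\sigma_*e^{-bt}$.

For any constant $\vp_0\le\vpl-\sup u$, the pair
$(\vp,\sigma)=(\vp_0+u,y)$ has $h(\vp)=-\hl$ at all times, and hence solves
\eqref{eq1}--\eqref{eq3} with $\mu=\psi'(\vp)$. It satisfies
$\vp(t)\le\vp_0+\sup u$ for all $t$, and $\vp_0$ can be arbitrarily
negative, so there is no bounded absorbing set. Under
Assumption~\ref{ass:gen} and \eqref{superlin}, the global attractor
therefore exists if and only if \eqref{compat} holds.

\end{document}
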